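\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\na}{\nabla}
\newcommand{\p}{^{(p)}}
\newcommand{\un}{\underline}
\newcommand{\td}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ah}{A_\mathrm{hom}}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\title[Correlated Bernoulli perturbations]{Regularity of homogenized coefficients under correlated Bernoulli perturbations}
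\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stationary field of conductances is modified on a random set of edges whose law depends on a parameter. When the edges are selected independently, the homogenized coefficients are known to be analytic in the parameter. We remove the independence assumption. Analyticity holds as soon as the generating polynomials of the selection have no zero in a fixed polydisc. This covers the Ising model, in every dimension, everywhere off the closed coexistence line. If one only knows that local probabilities are uniformly analytic, then the regularity depends on the decay of correlations, and we find the optimal regularity for rates ranging from doubly logarithmic to stretched exponential. In dimension at least three, an exponentially mixing perturbation can have nowhere analytic homogenized coefficients.
\end{abstract}
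\maketitle

\section{Introduction}

Take a stationary, uniformly elliptic field of conductances on $\Z^d$, and replace it by another one on a random set of edges of density $p$. On large scales, the resulting medium is described by a homogenized matrix $\Ah\p$. For independent conductances and independently selected edges, Mourrat \cite{M} proved that $\Ah\p$ has a first-order expansion around every $p \in [0,1]$. Duerinckx and Gloria \cite{DG16} then showed that it is analytic, for arbitrary stationary ergodic media.

Both results require the edges to be selected independently. In the introduction of \cite{DG16}, the authors ask how far this can be relaxed, and whether the regularity of the homogenized coefficients depends on the decay of correlations of the selection. This paper addresses both questions. They are natural for composite materials, in which inclusions interact and are usually modelled by Gibbs measures.

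\medskip

Our first result (Theorem~\ref{t:analytic}) is that independence can be replaced by the \emph{absence of Lee--Yang zeros}. If the generating polynomials of the selection do not vanish in a fixed polydisc, however small, then $\Ah\p$ is analytic. There is no restriction on the ellipticity ratio. As an application (Theorem~\ref{t:ising}), when the edges are selected by a local rule from the Ising model on $\Z^d$, the homogenized matrix is jointly analytic in $(\beta,h)$ outside the half-line $\{h = 0,\ \beta \ge \beta_c\}$. This domain cannot be enlarged.

One might hope that it suffices for the probabilities of local events to be analytic in $p$, with the natural exponential bounds, and for correlations to decay quickly. This is false. Under such assumptions the regularity does depend on the decay of correlations, as follows (Theorems~\ref{t:upper} and~\ref{t:lower}).
\begin{center}
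\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c}
correlations at distance $r$ & regularity of $\Ah\p$, locally in $(0,1)$ \\ \hline
$(\log\log r)^{-\alpha}$ & H\"older, but in general not $C^\infty$ \\
$(\log r)^{-\alpha}$ & $|\partial_p^k \Ah\p| \le k!\,(Ck)^k$ \\
$r^{-\alpha}$ & $|\partial_p^k \Ah\p| \le k!\,(C\log k)^k$ \\
$\exp(-r^\alpha)$ & $|\partial_p^k \Ah\p| \le k!\,(C\log\log k)^k$
\end{tabular}
\end{center}
The three bounds are optimal up to the value of $C$, the last one for $\alpha < d-1$. In the last two lines the coefficients are quasi-analytic, so they are determined by their Taylor series at $p=0$, although they can be nowhere analytic. We do not know whether the last bound is optimal for $\alpha \ge d-1$, a range that contains exponential decay in dimension two. Uniform ellipticity is assumed throughout.

\medskip

The proofs start from the expansion of $\Ah\p$ in powers of the contrast. For real $p$, its $n$-th term is exponentially small. By the two-constants theorem, \emph{any} bound of the form $C^n$ for complex $p$ then gives analyticity. The obstacle is that this term contains $n-1$ kernels decaying like $|x|^{-d}$, so that taking absolute values costs a divergent logarithm for each of them. In the absence of zeros we avoid absolute values altogether: the complex ``expectation'' of a multi-affine polynomial turns out to be one of its values on a fixed polydisc. Under a mixing assumption, the logarithms can instead be cut at a scale given by the decay of correlations. The counterexamples show that they are really present. They are made of $k$ cells, each carrying a microstructure at one scale chosen at random among $q$. A correlation between all the cells is damped by a factor $q^{-k}$ in local probabilities, while the homogenized coefficient, which sees all scales at once, only loses a factor $C^{-k}$.

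\medskip

We now turn to related work. The expansion in the contrast is classical, see \cite{BK,GP}. For two-valued i.i.d.\ conductances, its $n$-th term is a bounded polynomial of degree at most $n$ in $p$, and the idea of deducing analyticity from this fact goes back, to our knowledge, to Bruno and Golden \cite{BG,G}. Regularity in the parameter has been extended to Poisson inclusions \cite{DG22} and to supercritical percolation \cite{GZ}, in both cases with an independent selection. Asymptotic expansions for dilute correlated suspensions are obtained in \cite{DG23}, where the loss of one logarithm per kernel also appears. On the side of statistical mechanics, we use the contraction method of Asano and Ruelle \cite{As,Ru}, in the form of Hinkkanen's composition theorem \cite{Hi}, and a standard induction for polymer models, see \cite{SS}. The application to the Ising model relies on \cite{LY,Sh} and on the theorem of Jiang and Newman \cite{JN}, itself based on \cite{Ott}. Uniform analyticity of local probabilities was recently studied for the random-cluster model in \cite{DAG}.

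\section{Definitions and notations}
\label{s:defs}

\subsection{The homogenized matrix}
Let $d \ge 2$, let $(\e_1,\ldots,\e_d)$ be the canonical basis, and let $\B$ be the set of edges of $\Z^d$. The base point of $e = (x,x+\e_i)$ is $\un e = x$. Consider stationary conductances $(\omega_e)_{e \in \B}$ with values in $[c_-,1]$, where $0<c_-<1$; the upper bound $1$ is only a normalization. Set $A(x) = \mathrm{diag}(\omega_{x,x+\e_1},\ldots,\omega_{x,x+\e_d})$, and write $\na$ for the forward gradient and $\na^*\cdot$ for the backward divergence.

We identify a stationary field with its value at the origin. Let $L^2$ be the space of square-integrable stationary vector fields, and let $L^2_\na$ be the closure of the set of gradients of square-integrable stationary functions. Fix a Euclidean unit vector $\xi$. The gradient of the corrector is the unique $\na\phi \in L^2_\na$ such that $A(\xi+\na\phi)$ is orthogonal to $L^2_\na$, and
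$$
\xi\cdot\Ah\xi = \E[\xi\cdot A(\xi+\na\phi)].
$$
For ergodic media this is the usual homogenized matrix; ergodicity plays no role in the proofs. For $\mu>0$, we let $\phi_\mu$ be the square-integrable stationary solution of $\mu\phi_\mu - \na^*\cdot A(\xi+\na\phi_\mu)=0$.

\subsection{Correlated perturbations}
Let $(\omega_e,\omega^{(1)}_e)_{e\in\B}$ be a stationary field with values in $[c_-,1]^2$. For each value of a parameter $p$, let $(b\p_e)_{e\in\B}$ be a stationary $\{0,1\}$-valued field, independent of $(\omega,\omega^{(1)})$. \emph{Its coordinates are not assumed independent.} The perturbed conductances are
$$
\omega\p_e = (1-b\p_e)\,\omega_e + b\p_e\,\omega^{(1)}_e .
$$
We mark the associated objects with the exponent $(p)$, and study
$$
a(p) = \xi\cdot\Ah\p\xi, \qquad a_\mu(p) = \E[\xi\cdot A\p(\xi+\na\phi_\mu\p)].
$$
The parameter ranges over a product $J\subset\R^{d'}$ of compact intervals of positive length. In the last two sections, $J=[0,1]$.

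Consider a family $(s\p)_{p\in J}$ of $\{0,1\}$-valued fields with a countable index set, for instance $s\p=b\p$. For a finite set $S$ of indices, let
$$
m_p(S) = \P[s\p_i = 1 \text{ for all } i\in S].
$$
In the next two conditions, we require that all the functions $p\mapsto m_p(S)$ extend holomorphically to a common connected open set $U\subset\C^{d'}$ containing $J$. We write $w^S=\prod_{i\in S}w_i$.
\begin{itemize}
\item[(A)] \emph{Uniform analyticity.} There is $K\ge1$ such that $|m_z(S)|\le K^{|S|}$ for all $z\in U$ and all finite $S$.
\item[(Z)] \emph{Absence of zeros.} There is $\delta\in(0,1]$ such that $\sum_{S\subset V}m_z(S)\,w^S\neq0$ for all $z\in U$, all finite $V$, and all $w\in\C^V$ with $\max_i|w_i|\le\delta$.
\end{itemize}
Lemma~\ref{l:asano} below shows that (Z) implies (A). For independent Bernoulli variables, the polynomial in (Z) is $\prod_{i\in V}(1+zw_i)$, so (Z) holds with $U=\{|z|<2\}$ and $\delta=1/2$.

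We measure the decay of correlations as follows. Distances between edges are distances between base points in the supremum norm, and $\Lambda_r=[-r,r]^d\cap\Z^d$.
\begin{itemize}
\item[(M$_\psi$)] There is $r_0$ such that the following holds for all $p$, all $r\ge r_0$ and all $j\ge1$. Let $S\subset\B$ have its base points in a union of $j$ translates of $\Lambda_r$, and let $S'\subset\B$ be at distance more than $r$ from $S$. If $f$ and $g$ are bounded by $1$ and depend on $b\p$ through its restrictions to $S$ and $S'$ respectively, then $|\Cov(f,g)|\le j\,e^{-\psi(r)}$.
\end{itemize}
We will use four rates $\psi$, with $\alpha>0$, each paired with a function $\tau$:
\begin{equation}
\label{e:rates}
\begin{array}{c|cccc}
 & \text{(i)} & \text{(ii)} & \text{(iii)} & \text{(iv)} \\ \hline
\psi(r) & \alpha\log\log\log r & \alpha\log\log r & \alpha\log r & r^\alpha \\
\tau(N) & \log N & N^{1/2} & N/\log N & N/\log\log N
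\end{array}
\end{equation}

\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{s:series} recalls the expansion in the contrast, and section~\ref{s:poly} gathers the complex-analytic tools. Analyticity under (Z) is proved in section~\ref{s:analytic} and applied to the Ising model in section~\ref{s:ising}. Section~\ref{s:upper} gives the regularity under (A) and (M$_\psi$), and section~\ref{s:lower} shows that it is optimal.

\medskip

\noindent\textbf{Notation.} On $\R^d$, $|\cdot|$ is the supremum norm and $|\cdot|_2$ the Euclidean norm. We write $E_N(f,I)$ for the uniform distance, on an interval $I$, between $f$ and the polynomials of degree less than $N$. The constants $c,C>0$ may vary from line to line, and depend only on $d$, $c_-$ and the data in the hypotheses, unless otherwise stated.

\section{Expansion in the contrast}
\label{s:series}

Translations act unitarily on $L^2$. By the spectral theorem, a bounded Borel matrix-valued function on the torus $[-\pi,\pi]^d$, called a symbol, defines an operator on $L^2$ whose norm is at most the supremum of the symbol. The Fourier coefficients of the symbol form its kernel. When the kernel is summable, the operator acts by convolution.

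Let $v(\theta)=(e^{i\theta_j}-1)_{1\le j\le d}$, and let $\Gamma_\mu$ and $\Gamma$ have the symbols
$$
\frac{vv^*}{\mu+v^*v} \qquad\text{and}\qquad \gamma=\frac{vv^*}{v^*v}\,\1_{\theta\ne0}.
$$
The kernel of $\Gamma_\mu$ is summable. As $\mu\to0$, the operator $\Gamma_\mu$ converges strongly to $\Gamma$, which is the orthogonal projection on $L^2_\na$, and the kernels converge pointwise. Put $W=\mathrm{Id}-A\p$ and $\kappa=1-c_-$, so that $0\le W\le\kappa$.

\begin{lem}[Neumann series]
\label{l:series}
We have
$$
a(p)=1-\sum_{n\ge1}F_n(p),\qquad F_n(p)=\E[\xi\cdot W(\Gamma W)^{n-1}\xi],\qquad |F_n(p)|\le\kappa^n .
$$
The same holds for $a_\mu$, with terms $F_{n,\mu}$ in which $\Gamma_\mu$ replaces $\Gamma$. Moreover, $F_{n,\mu}(p)\to F_n(p)$ and $a_\mu(p)\to a(p)$ as $\mu\to0$.
\end{lem}
\begin{proof}
The corrector equations can be written as $\na\phi=\Gamma W(\xi+\na\phi)$ and $\na\phi_\mu=\Gamma_\mu W(\xi+\na\phi_\mu)$. It suffices to iterate them and to use that gradients have mean zero. The last assertion follows from strong convergence.
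\end{proof}

The next lemma is used only in sections~\ref{s:upper} and~\ref{s:lower}. Fix a smooth even function $\chi:\R^d\to[0,1]$, supported in $[-1,1]^d$ and equal to $1$ near $0$. For $M\ge2$, let $\Gamma^M$ have the symbol $\gamma(\theta)(1-\chi(M\theta))$.

\begin{lem}[kernel estimates]
\label{l:kernel}
The operators $\Gamma^M$ are bounded on $L^4(\P)$ uniformly in $M$, and
\begin{equation}
\label{e:kernel}
|\Gamma^M(x)|\le C(1+|x|)^{-d}(1+|x|/M)^{-1}.
\end{equation}
Moreover, there is an integer $R\ge3$ such that
\begin{equation}
\label{e:cone}
\Gamma_{11}(x)\ge c|x|^{-d}\qquad\text{whenever }|x|\ge(R-1)\max(1,|x_1|).
\end{equation}
\end{lem}
\begin{proof}
The derivatives of order $j$ of the symbols of $\Gamma$ and $\Gamma^M$ are $O(|\theta|^{-j})$, uniformly in $M$. Mikhlin's theorem gives a uniform bound on $\ell^4(\Z^d)$, which passes to $L^4(\P)$ by averaging over large boxes. Decompose the symbol smoothly into dyadic pieces. By integration by parts, the piece on which $|\theta|$ is of order $1/t$ has a kernel of size $O(t^{-d}(1+|x|/t)^{-d-3})$. Summing over $t\le CM$ gives \eqref{e:kernel}.

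Near $0$, the function $\gamma_{11}(\theta)-\theta_1^2/|\theta|_2^2$ satisfies the same derivative bounds with an extra factor $|\theta|^2$, so its contribution to the kernel is $O(|x|^{-d-2})$. The symbol $\theta_1^2/|\theta|_2^2$ is that of $-\partial_1^2$ applied to the Newtonian kernel. Hence, with $c_d>0$,
$$
\Gamma_{11}(x)=c_d\,(|x|_2^2-d\,x_1^2)\,|x|_2^{-d-2}+O(|x|^{-d-2}),
$$
which implies \eqref{e:cone}.
\end{proof}

\section{Polynomials without zeros}
\label{s:poly}

Let $V$ be a finite set, and let $m$ be a complex function on the subsets of $V$ with $m(\emptyset)=1$. For a multi-affine polynomial $P(y)=\sum_{S\subset V}c_S\,y^S$, we set
$$
Z_m(w)=\sum_{S\subset V}m(S)\,w^S,\qquad m[P]=\sum_{S\subset V}c_S\,m(S).
$$
Every function on $\{0,1\}^V$ is represented by a unique multi-affine polynomial, with which we identify it. The reduction $y_i^2\mapsto y_i$ does not increase the degree. With this convention, $m_p[P]=\E[P(s\p)]$.

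The first lemma is a reformulation of Hinkkanen's theorem. We include the short proof by Asano contractions.

\begin{lem}[expectations are values, \cite{As,Hi}]
\label{l:asano}
Assume that $Z_m(w)\ne0$ whenever $|w_i|\le1/R_i$ for all $i$. For every multi-affine $P$, there is $y\in\C^V$ such that $|y_i|\le R_i$ for all $i$ and $m[P]=P(y)$.
\end{lem}
\begin{proof}
After rescaling the variables and subtracting a constant from $P$, we may assume that $R_i=1$ and $m[P]=0$. Suppose that $P$ has no zero in the closed unit polydisc. Then neither does $Z_m(w)P(y)$.

If $c_0+c_1w+c_2y+c_3wy$ has no zero in the closed unit bidisc, then the roots of $c_0+(c_1+c_2)x+c_3x^2$ lie outside the closed unit disc. Hence $|c_3|<|c_0|$, and $c_0+c_3x$ has no zero in that disc. We apply this successively to each pair $(w_i,y_i)$, the other variables being frozen. It follows that $\sum_Sc_S\,m(S)\,x^S$ has no zero in the closed unit polydisc. Its value at $(1,\ldots,1)$ is $m[P]=0$, a contradiction.
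\end{proof}

\begin{lem}[finite dependence, see \cite{SS}]
\label{l:local}
Let $V$ be a graph with all degrees less than $\Delta$, where $\Delta\ge1$ is an integer. Assume that $m(S\cup S')=m(S)m(S')$ whenever $S$ and $S'$ are disjoint and not adjacent, and that $|m(S)|\le\prod_{i\in S}K_i$. Then $Z_m(w)\neq0$ if $|w_i|\le(15\Delta K_i)^{-1}$ for all $i$.
\end{lem}
\begin{proof}
Put $Z(V')=\sum_{S\subset V'}m(S)w^S$, so that $Z(\emptyset)=1$. We show by induction on $|V'|$ that $|Z(V')|\ge e^{-1/\Delta}|Z(V'\setminus\{i\})|$ for $i\in V'$. Decomposing according to the connected component $X$ of $i$ in $S$, we get
$$
Z(V')=Z(V'\setminus\{i\})+\sum_{X}m(X)\,w^X\,Z(V'\setminus\overline X),
$$
where $\overline X$ consists of $X$ and its neighbours. Since $|\overline X|\le\Delta|X|$, the induction hypothesis gives $|Z(V'\setminus\overline X)|\le e^{|X|}|Z(V'\setminus\{i\})|$. At most $(e\Delta)^{k-1}$ connected sets of size $k$ contain $i$ \cite[Lemma~2.1]{BCKL}. The sum above is thus bounded by $|Z(V'\setminus\{i\})|$ times
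$$
\frac1{e\Delta}\sum_{k\ge1}\Big(\frac{e^2}{15}\Big)^k\le\frac1{e\Delta}\le1-e^{-1/\Delta},
$$
which closes the induction.
\end{proof}

\begin{lem}[growth of bounded polynomials]
\label{l:growth}
Let $P$ be multi-affine, of degree at most $n$, and bounded by $1$ on $\{0,1\}^V$. If $t\ge1$ and $\max_i|y_i|\le t$, then $|P(y)|\le(17t)^{2n}$.
\end{lem}
\begin{proof}
Being multi-affine, $P$ is bounded by $1$ on $[0,1]^V$. Write $y_j=\frac12+y'_j+iy''_j$ with $y',y''$ real, and consider
$$
g(u,u')=P\Big(\big(\tfrac12+(uy'_j+u'y''_j)/(8t)\big)_{j\in V}\Big).
$$
This polynomial has degree at most $n$ and is bounded by $1$ on $[-1,1]^2$. By Bernstein's inequality, a polynomial of one variable, of degree at most $n$ and bounded by $1$ on $[-1,1]$, is bounded by $(1+2|z|)^n$ at $z\in\C$. We apply this in each variable to $P(y)=g(8t,8it)$.
\end{proof}

\begin{lem}[two constants]
\label{l:two}
For every $\eps\in(0,1)$, there is a connected complex neighbourhood $U_\eps$ of $J$ with the following property. If $f$ is holomorphic on $U$, with $|f|\le M$ on $U$ and $|f|\le\eta\le M$ on $J$, then $|f|\le\eta^{1-\eps}M^\eps$ on $U_\eps$.
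\end{lem}
\begin{proof}
Write $J=\prod_iJ_i$, and choose open rectangles $U_i\supset J_i$ whose product is relatively compact in $U$. The harmonic measure of $J_i$ in $U_i\setminus J_i$ tends to $1$ at $J_i$, so it exceeds $1-\eps/d'$ near $J_i$. We then apply the two-constants theorem \cite{Ra} to one variable after the other, and use $(1-\eps/d')^{d'}\ge1-\eps$.
\end{proof}

\section{Analyticity in the absence of zeros}
\label{s:analytic}

We can now prove the first main result.

\begin{thm}[analyticity]
\label{t:analytic}
Assume that $b\p_e=f_e(s\p)$, where $(s\p)_{p\in J}$ satisfies \emph{(Z)} and each $f_e$ is a $\{0,1\}$-valued function of at most $D$ coordinates that does not depend on $p$. Then $a$ and all the $a_\mu$ extend holomorphically to a complex neighbourhood of $J$ depending only on $J$, $U$, $\delta$, $D$ and $c_-$. On this neighbourhood, $a_\mu$ converges to $a$ as $\mu\to0$, locally uniformly and with all its derivatives.
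\end{thm}
\begin{proof}
Fix $n$ and $\mu$. For a box $\Lambda$, consider
$$
P_\Lambda=\frac1{|\Lambda|}\sum_{x_1,\ldots,x_n\in\Lambda}\xi\cdot W(x_1)\Gamma_\mu(x_1-x_2)W(x_2)\cdots\Gamma_\mu(x_{n-1}-x_n)W(x_n)\xi .
$$
Since the kernel is summable, stationarity gives $\E[P_\Lambda]\to F_{n,\mu}(p)$ as $\Lambda$ increases to $\Z^d$. Convolution by $\Gamma_\mu$ and multiplication by $\1_\Lambda W$ are contractions of $\ell^2(\Z^d)$, so $|P_\Lambda|\le1$ for \emph{every} configuration.

Let $\overline P_\Lambda$ be the average of $P_\Lambda$ over $(\omega,\omega^{(1)})$. It is a polynomial of degree at most $Dn$ in finitely many coordinates of $s$, it is bounded by $1$ on all configurations, and it does not depend on $p$. The function $z\mapsto m_z[\overline P_\Lambda]$ is a holomorphic extension of $\E[P_\Lambda]$ to $U$. By (Z) and Lemmas~\ref{l:asano} and~\ref{l:growth},
$$
|m_z[\overline P_\Lambda]|\le C_0^n,\qquad C_0=(17/\delta)^{2D}.
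$$
By Montel's theorem, $F_{n,\mu}$ extends holomorphically to $U$ with the same bound.

On $J$, we have $|F_{n,\mu}|\le\kappa^n$. Choose $\eps$ such that $\kappa^{1-\eps}C_0^\eps\le\kappa^{1/2}$. Lemma~\ref{l:two} gives $|F_{n,\mu}|\le\kappa^{n/2}$ on $U_\eps$. By Lemma~\ref{l:series}, the functions $a_\mu$ are therefore holomorphic and uniformly bounded on $U_\eps$, and they converge to $a$ on $J$. Since $J$ is a set of uniqueness, Vitali's theorem concludes the proof.
\end{proof}

\begin{rem}
For an independent selection, $\partial_pa_\mu$ is the regularized first-order coefficient of \cite{M}. Theorem~\ref{t:analytic} thus contains \cite[Theorem~10.1]{M}, as well as the analyticity result of \cite{DG16} for this model. By Lemma~\ref{l:local}, it also applies to every family that satisfies (A) and has a bounded range of dependence.
\end{rem}

\section{Gibbs measures and the Ising model}
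\label{s:ising}

For Gibbs measures, it is enough to check the absence of zeros at one real value of the parameter, because this property is stable under local changes of the Hamiltonian.

\begin{prop}[stability]
\label{p:stable}
Let $\langle\cdot\rangle$ be a probability measure on $\{0,1\}^\Lambda$, with $\Lambda$ finite, such that $\langle\prod_x(1+w_xs_x)\rangle\ne0$ when $\max_x|w_x|\le\delta$. Let $\mathcal X$ be a family of subsets of $\Lambda$ of size at most $D$, each meeting fewer than $\Delta$ others. For $X\in\mathcal X$, let $g_X$ be a complex function of $(s_x)_{x\in X}$ with
$$
|g_X|\le(15\Delta)^{-1}(1+2/\delta)^{-D}.
$$
Then $\langle\prod_{X}(1+g_X)\rangle\ne0$.
\end{prop}
\begin{proof}
Let $P$ be the multi-affine polynomial representing $\prod_X(1+g_X)$. By Lemma~\ref{l:asano}, $\langle P\rangle=P(y)$ for some $y$ with $|y_x|\le1/\delta$. This value is the integral of $\prod_X(1+g_X)$ against the complex \emph{product} measure whose factor at $x$ gives the masses $1-y_x$ and $y_x$ to $0$ and $1$. Each factor has total mass $1$ and total variation at most $1+2/\delta$.

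For $S\subset\mathcal X$, let $m(S)$ be the integral of $\prod_{X\in S}g_X$ against this measure. Then $|m(S)|\le(15\Delta)^{-|S|}$, and $m$ factorizes with respect to the intersection graph of $\mathcal X$. Lemma~\ref{l:local} gives $P(y)=Z_m(1,\ldots,1)\ne0$.
\end{proof}

Let $\langle\cdot\rangle_{\Lambda,\beta,h}$ be the Ising measure on $\{-1,1\}^\Lambda$ with free boundary conditions, that is, with weights $\exp(\beta\sum_{x\sim y}\sigma_x\sigma_y+h\sum_x\sigma_x)$. Let
$$
\mathcal U=\{(\beta,h):\beta\ge0\}\setminus\{(\beta,0):\beta\ge\beta_c(d)\}.
$$
For $(\beta,h)\in\mathcal U$, these measures converge to the unique Gibbs measure \cite{FV}. We use three known facts.
\begin{enumerate}
\item[(a)] The partition function with site-dependent fields $(h_x)$ does not vanish if the numbers $\operatorname{Re}h_x$ are all positive or all negative \cite{LY}.
\item[(b)] For $\beta<\beta_c$, there is $t_0>0$ such that $\langle\exp(u\sum_x\sigma_x)\rangle_{\Lambda,\beta,0}\ne0$ for every finite $\Lambda$ and every complex $u$ with $|u|<t_0$ \cite[Corollary~1]{JN}.
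\item[(c)] At $h=0$, the joint cumulants of odd order vanish, and those of order $2k$, at points not necessarily distinct, have the sign of $(-1)^{k-1}$ or vanish \cite{Sh}.
\end{enumerate}

\begin{thm}[Ising perturbations]
\label{t:ising}
Let $d\ge2$, and let $b_e=f_e(\sigma)$ be given by a translation-covariant local rule, where $\sigma$ is sampled from the Gibbs measure at $(\beta,h)$. Then the homogenized matrix is a real-analytic function of $(\beta,h)\in\mathcal U$.
\end{thm}
\begin{proof}
Fix $(\beta_0,h_0)\in\mathcal U$, and abbreviate $\langle\cdot\rangle=\langle\cdot\rangle_{\Lambda,\beta_0,h_0}$. We first claim that there is $t>0$, independent of $\Lambda$, such that
\begin{equation}
\label{e:poly}
\Big\langle\exp\Big(\sum_xu_x\sigma_x\Big)\Big\rangle\ne0\qquad\text{if }\max_x|u_x|<t.
\end{equation}
For $h_0\ne0$, this is (a), with $t=|h_0|$. For $h_0=0$, consider the Taylor series in $(u_x)$ of the logarithm of the left-hand side. By (c), all its coefficients of a given total degree have the same sign. By (b), its restriction to the diagonal converges for $|u|<t_0$. It therefore converges absolutely for $\max_x|u_x|<t_0$, and \eqref{e:poly} follows by exponentiation.

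Put $s_x=(1+\sigma_x)/2$ and $1+w_x=e^{2u_x}$. By \eqref{e:poly}, the hypothesis of Proposition~\ref{p:stable} holds with a constant independent of $\Lambda$. We apply the proposition with $\mathcal X$ the set of sites and edges of $\Lambda$. It gives $\delta_1>0$ and a complex polydisc $U$ around $(\beta_0,h_0)$, both independent of $\Lambda$, such that
$$
Z_\Lambda(z,w)=\Big\langle e^{(\beta-\beta_0)\sum_{x\sim y}\sigma_x\sigma_y+(h-h_0)\sum_x\sigma_x}\prod_x(1+w_xs_x)\Big\rangle\ne0
$$
for $z=(\beta,h)\in U$ and $\max_x|w_x|\le\delta_1$.

The coefficients $m_{\Lambda,z}(S)$ of $Z_\Lambda(z,\cdot)/Z_\Lambda(z,0)$ are holomorphic extensions of the finite-volume probabilities. By Lemma~\ref{l:asano} they are bounded by $\delta_1^{-|S|}$, so they converge locally uniformly in $U$ along a sequence of boxes. The limiting generating polynomials equal $1$ at $w=0$. By Hurwitz's theorem, they have no zero for $\max_x|w_x|\le\delta_1/2$. Thus (Z) holds on a relative neighbourhood $J$ of $(\beta_0,h_0)$ in $\mathcal U$, and Theorem~\ref{t:analytic} applies.
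\end{proof}

\begin{rem}
The set $\mathcal U$ cannot be enlarged. Take $\omega\equiv1$, $\omega^{(1)}\equiv1-\lambda$ and $b_e=\1_{\sigma_{\un e}=-1}$. Let $\beta>\beta_c$, and let $a^\pm$ be the coefficients of the plus and minus states. By stochastic domination, $a(\beta,h)-a(\beta,-h)\ge a^+-a^-\ge0$ for $h>0$. By Lemma~\ref{l:series}, $a^+-a^-$ is a power series in $\lambda$ whose linear coefficient is the spontaneous magnetization. So for all but countably many $\lambda\in(0,1)$, the function $a$ jumps across $h=0$ at every rational $\beta>\beta_c$.
\end{rem}

\section{Regularity under a mixing condition}
\label{s:upper}

We now replace (Z) by (A) and (M$_\psi$), with $J=[0,1]$ and $s\p=b\p$. As in \cite{M}, we assume in this section that the pairs $(\omega_e,\omega_e^{(1)})$ are i.i.d. Conditioning on them shows that (M$_\psi$) then holds for the whole field $(\omega,\omega^{(1)},b\p)$.

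\begin{thm}[regularity and decay of correlations]
\label{t:upper}
Let $(\psi,\tau)$ be one of the pairs in \eqref{e:rates}. Under \emph{(A)} and \emph{(M$_\psi$)}, for all large $N$,
$$
E_N(a,[0,1])\le Ce^{-c\,\tau(N)}.
$$
\end{thm}

\begin{rem}
The $N$-th Fourier coefficient of $\theta\mapsto a((1-\cos\theta)/2)$ is at most $2E_N(a,[0,1])$ in modulus. This gives H\"older continuity in case (i). In the other cases, the $k$-th derivative in $\theta$ is bounded by $C\sum_NN^ke^{-c\tau(N)}$, which yields the bounds of the introduction for large $k$ on compact subsets of $(0,1)$. Smoothness up to the endpoints follows from Markov's inequality. In cases (iii) and (iv), the Denjoy--Carleman theorem in the variable $\theta$ shows that two functions obeying the bound of the theorem coincide if they have the same Taylor series at one point of $[0,1]$.
\end{rem}

We start by truncating the kernels, each one at a much larger scale than the previous one. Let $n$ be large, and let $H$ be the smallest integer such that $H\ge e^n$ and $\psi(H)\ge n$. Set
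$$
M_j=H^{2j},\qquad T_j(x)=\Gamma^{M_j}(x)\,\1_{|x|\le HM_j},\qquad G_i(p)=\E[\xi\cdot WT_{i-1}W\cdots T_1W\xi].
$$
By \eqref{e:kernel},
\begin{equation}
\label{e:T}
\|T_j\|_{\ell^1}\le Cj\log H,\qquad\|T_j-\Gamma^{M_j}\|_{\ell^1}\le C/H.
\end{equation}

\begin{prop}[truncation]
\label{p:trunc}
For $i\le n$, we have $|F_i-G_i|\le C^ie^{-n/4}$ on $[0,1]$. Moreover, $G_i$ is a finite linear combination of the functions $p\mapsto m_p(S)$ with $|S|\le i$, and the moduli of the coefficients sum to at most $(Cn\log H)^i$.
\end{prop}
\begin{proof}
The second statement follows from \eqref{e:T}, since the entries of $W$ are
\begin{equation}
\label{e:W}
W_e=(1-\omega_e)+(\omega_e-\omega_e^{(1)})\,b_e .
\end{equation}
For the first, let $Y_1=W\xi$ and $Y_{j+1}=WT_jY_j$. Telescoping and using $\|W\Gamma\|\le1$, we get
$$
|F_i-G_i|\le\sum_{j<i}\|(\Gamma-T_j)Y_j\|_2 .
$$
Lemma~\ref{l:kernel} and \eqref{e:T} give $\|Y_j\|_4\le C^j$, and hence $\|(\Gamma^{M_j}-T_j)Y_j\|_2\le C^j/H$.

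The symbol of $\Gamma-\Gamma^{M_j}$ is bounded by $1$, and it vanishes at $0$ and for $|\theta|>1/M_j$. For $|\theta|\le1/M_j$, the symbol of the average over $\Lambda_{M_j}$ is at least $(\cos1)^d$. Therefore
$$
\|(\Gamma-\Gamma^{M_j})Y_j\|_2^2\le C\,\Big\|\frac1{|\Lambda_{M_j}|}\sum_{x\in\Lambda_{M_j}}\big(Y_j(x)-\E[Y_j]\big)\Big\|_2^2 .
$$
The variable $Y_j(0)$ depends only on the edges based in $\Lambda_r$, with $r=2M_j/H\ge H$. For $|x|>3r$, condition (M$_\psi$) and Davydov's covariance inequality \cite{Do} bound the covariance of $Y_j(0)$ and $Y_j(x)$ by $C\|Y_j\|_4^2\,e^{-\psi(r)/2}$. The right-hand side above is thus at most $C^j(H^{-d}+e^{-n/2})$, which concludes the proof.
\end{proof}

This suffices in cases (i) to (iii). In case (iv), we must show that only the scales up to a power of $n$ produce a logarithmic loss. The larger scales are handled with the lemmas of section~\ref{s:poly}.

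\begin{prop}[removing the large scales]
\label{p:fast}
Let $\psi(r)=r^\alpha$. For $n$ large and $i\le n$, there is a holomorphic function $\td G_i$ on $U$ such that $|\td G_i|\le(C\log n)^i$ on $U$ and $|\td G_i-G_i|\le e^{-n}$ on $[0,1]$.
\end{prop}
\begin{proof}
\emph{Step 1: factorized moments.} Here $H=\lceil e^n\rceil$. Let $r=\lceil n^{2/\alpha}\rceil$ and $M=9rn^4$. Declare two edges linked if they are within distance $r$, and define $\td m_z(S)$ as the product of $m_z(S')$ over the connected components $S'$ of $S$. This function is translation invariant and bounded by $K^{|S|}$. Detaching the components one by one and using (M$_\psi$), we get $|\td m_p(S)-m_p(S)|\le|S|e^{-n^2}$ for $p\in[0,1]$. Let $\td G_i$ be obtained from $G_i$ by replacing $m$ with $\td m$. By Proposition~\ref{p:trunc},
$$
|\td G_i-G_i|\le(Cn^2)^n\,n\,e^{-n^2}\le e^{-n}\qquad\text{on }[0,1].
$$

\emph{Step 2: expanding the short jumps.} Split $T_j$ into a long part $\Gamma^{M_j}-\Gamma^M$ and a short part $\Gamma^M+(T_j-\Gamma^{M_j})$. The short part has $\ell^1$ norm at most $C\log n$. The long part is summable, and its symbol is bounded by $1$ and supported in $\{|\theta|\le1/M\}$.

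In the sum over paths that defines $\td G_i$, we fix which jumps are short, the displacements of the short jumps, the directions of the edges, and the term of \eqref{e:W} used at each point. The long jumps cut the path into $l\le i$ rigid pieces. By translation invariance, $\td G_i(z)$ becomes a linear combination, with coefficients of total modulus at most $(C\log n)^i$, of quantities $\lim_\Lambda\E\,\td m_z[Q]$. Here the expectation is over $(\omega,\omega^{(1)})$, the side of the cube $\Lambda$ tends to infinity along multiples of $M$, and
$$
Q=\frac1{|\Lambda|}\sum_{x_1,\ldots,x_l\in\Lambda}\ \prod_{t=1}^lg_t(x_t)\,b^{S_t+x_t}\ \prod_{t=1}^{l-1}\mathsf K_t(x_t-x_{t+1}).
$$
The functions $g_t$ depend only on $(\omega,\omega^{(1)})$ and are bounded by $1$. The sets $S_t\subset\B$ satisfy $\sum_t|S_t|\le i$. Each $\mathsf K_t$ is a translate of an entry of a long part. It remains to prove that $|\td m_z[Q]|\le C^i$.

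\emph{Step 3: restriction to sublattices.} Let $v_1,\ldots,v_l$ be independent and uniform in $\Z^d/M\Z^d$. Let $Q_v$ be $M^{dl}$ times the expression for $Q$, with the sum restricted to $x_t\in v_t$ for every $t$. Then $Q$ is the average of $Q_v$. We view $Q_v$ as a multi-affine polynomial in the variables $y_{t,x}=b^{S_t+x}$, indexed by
$$
V=\{(t,x):1\le t\le l,\ x\in\Lambda\cap v_t\}.
$$
The matrix $(M^d\mathsf K_t(x-x'))_{x\in v_t,\,x'\in v_{t+1}}$ has norm at most $1$ on $\ell^2$. Indeed, up to phases, its symbol is a sum of values of the symbol of $\mathsf K_t$ over a coset of $(2\pi/M)\Z^d$, and at most one of these values is non-zero. Since $|\Lambda\cap v_t|=|\Lambda|/M^d$, we deduce that, for complex $y$,
\begin{equation}
\label{e:Qv}
|Q_v(y)|\le\prod_{t=1}^l\max_x|y_{t,x}|.
\end{equation}

Join two distinct elements $(t,x)$ and $(t',x')$ of $V$ if $S_t+x$ and $S_{t'}+x'$ are within distance $r$. The set function
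$$
V'\mapsto\td m_z\Big(\bigcup_{(t,x)\in V'}(S_t+x)\Big)
$$
factorizes on this graph, and is bounded by $\prod_{(t,x)\in V'}K^{|S_t|}$. Since $M>2r$, a vertex $(t,x)$ has at most $|S_t||S_{t'}|$ neighbours of type $t'$. Say that two indices $t\ne t'$ collide if $S_t+v_t$ and $S_{t'}+v_{t'}$ are within distance $r$. Put $\Delta_t=2n^2$ if $t$ takes part in a collision, and $\Delta_t=1+|S_t|^2$ otherwise. On each connected component of $V$, the number $\Delta_t$ is constant and exceeds all the degrees. We apply Lemma~\ref{l:local} to each component, and then Lemma~\ref{l:asano} and \eqref{e:Qv}, to obtain
$$
|\td m_z[Q_v]|\le\prod_{t=1}^l15\Delta_tK^{|S_t|}\le C^i(2n^2)^{\mathcal N},
$$
where $\mathcal N$ is the number of indices that take part in a collision.

\emph{Step 4: collisions are rare.} The collision of $t$ and $t'$ depends only on $v_t-v_{t'}$, and has probability at most $n^2(3r/M)^d\le1/(9n^6)$. These events are independent when the pairs $\{t,t'\}$ form a forest. The graph of collisions contains a forest with at least $\mathcal N/2$ edges, and there are at most $n^{2j}$ forests with $j$ edges. The average of $(2n^2)^{\mathcal N}$ is therefore at most
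$$
\sum_{j\ge0}\Big(\frac{n^2\cdot4n^4}{9n^6}\Big)^j\le2,
$$
and $|\td m_z[Q]|\le C^i$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
For a small fixed $\eps>0$, let $f_n=1-\sum_{i\le\eps n}G_i$, with $\td G_i$ in place of $G_i$ in case (iv). Lemma~\ref{l:series} and the two propositions give $|a-f_n|\le Ce^{-cn}$ on $[0,1]$. By (A), $f_n$ is holomorphic on $U$ and bounded there by $\exp(Cn\zeta(n))$, where
$$
\zeta(n)=e^{n/\alpha},\qquad n,\qquad\log n,\qquad\log\log n
$$
in cases (i) to (iv) respectively. For the first three cases, we used $n\le\log H$ and $\log\log H\le C\zeta(n)$.

By Bernstein's theorem \cite{DL}, a function $f$ that is holomorphic and bounded by $1$ on $U$ satisfies $E_N(f,[0,1])\le Ce^{-cN}$. Hence
$$
E_N(a,[0,1])\le Ce^{-cn}+C\exp\big(Cn\zeta(n)-cN\big).
$$
We conclude by taking $n=\lfloor c'\tau(N)\rfloor$ with $c'>0$ small.
\end{proof}

\section{Optimality of the regularity classes}
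\label{s:lower}

\begin{thm}[optimality]
\label{t:lower}
Let $(\psi,\tau)$ be one of the pairs in \eqref{e:rates}, with $\alpha<d-1$ in case \emph{(iv)}. There is a family $(b\p)_{p\in[0,1]}$ of stationary ergodic fields, stochastically increasing in $p$, satisfying $\P[b\p_e=1]=p$, \emph{(A)} and \emph{(M$_\psi$)}, and with the following property. Take $\omega\equiv1$, $\omega^{(1)}\equiv1-\lambda$ and $\xi=\e_1$. For almost every $\lambda\in(0,1)$ and every interval $I\subset[0,1]$ of positive length, there is $C<\infty$ such that
$$
E_N(a,I)\ge e^{-C\tau(N)}\qquad\text{for infinitely many }N.
$$
In particular, $a$ is nowhere analytic.
\end{thm}

By Jackson's theorem \cite{DL}, $E_N(f,I)\le(C/N)^k\sup_I|f^{(k)}|$ for $N\ge2k$. It follows that in case (i) the function $a$ is $C^\infty$ on no interval, and that in the other cases the bounds of the introduction fail on any given interval if $C$ is small enough.

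\subsection{Cells and frames}
In this subsection, a site $x$ stands for the edge $(x,x+\e_1)$, and $R$ is the integer of \eqref{e:cone}. Let $k$ be a large integer. In cases (i) to (iv) respectively, let $q$ be the integer part of
$$
\exp(e^{k/(2\alpha)}),\qquad e^{k/(2\alpha)},\qquad k/(2\alpha),\qquad c_0\log k,
$$
where $c_0>0$ satisfies $\alpha(c_0+\frac1{d-1})<1$. Set
$$
w=\lfloor\log q\rfloor,\qquad\ell=R\,2^{q+1},\qquad L=R\ell\,\lceil k^{1/(d-1)}\rceil .
$$
In all four cases, $w$ tends to infinity with $k$, and for $k$ large,
\begin{equation}
\label{e:scales}
\psi(8L)\le k,\qquad kw\le e^{Ck},\qquad\tau(kw)\ge ck .
\end{equation}

A \emph{cell} is a translate of $\{0,\ldots,\ell-1\}^d$. For $1\le j\le q$, cut it into cubes of side $2^j$, and match these in pairs of the form $\{Q,Q+R2^j\e_2\}$. Two sites lying in matched cubes are said to be matched at level $j$. Their distance is then strictly between $(R-1)2^j$ and $(R+1)2^j$, so two sites are matched at one level at most.

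Let $\rho_j^+$ (resp.\ $\rho_j^-$) be the law of the $\{0,1\}$-valued configuration on the cell that is constant and uniformly distributed on each cube, takes equal (resp.\ different) values on matched cubes, and is independent from pair to pair. Define
$$
\rho=\frac1{2q}\sum_{j=1}^q(\rho_j^++\rho_j^-),\qquad\nu=\frac1{2q}\sum_{j=1}^q(\rho_j^+-\rho_j^-).
$$
Then $|\nu|\le\rho$. The marginals of $\rho_j^+$ and $\rho_j^-$ on a set $S$ agree unless $S$ contains two sites matched at level $j$. Consequently,
\begin{equation}
\label{e:nu}
\nu(b^S)=0\ \text{ if }|S|\le1,\qquad|\nu(b^S)|\le\frac{|S|^2}q,\qquad\nu(b_xb_y)=\frac{\1_{x,y\text{ matched}}}{4q}.
\end{equation}

A \emph{frame} is a translate of a fixed union of $k$ cells contained in $\{0,\ldots,L-1\}^d$. We place the corners of the cells at distinct points of the lattice $\{0\}\times(R\ell\Z)^{d-1}$, so that consecutive corners are neighbours in this lattice. The corresponding translate of $\{0,\ldots,L-1\}^d$ is the box of the frame.

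Let $\delta_{\mathbf 0}$ and $\delta_{\mathbf 1}$ be the Dirac masses at the two constant configurations of a cell, and let $\mathsf T_j$ be the $j$-th Chebyshev polynomial. We define
\begin{gather*}
\pi_p=(1-p)^2\delta_{\mathbf 0}+2p(1-p)\rho+p^2\delta_{\mathbf 1},\qquad u(p)=\frac{(p(1-p))^{k+1}}{(2kw)^2}\,\mathsf T_{kw}(2p-1),\\
\Pi_p=\pi_p^{\otimes k}+u(p)\,\nu^{\otimes k}.
\end{gather*}
Let $U$ be the interior of the ellipse with foci $0$ and $1$ and Bernstein parameter $e$, so that $|\mathsf T_j(2z-1)|\le e^j$ on $U$ for all $j$.

\begin{lem}[the law on a frame]
\label{l:frame}
For $p\in[0,1]$, $\Pi_p$ is a probability measure under which each coordinate has mean $p$, and it is stochastically increasing in $p$. There is $K$, independent of $k$, such that $|\Pi_z(b^S)|\le K^{|S|}$ for $z\in U$.
\end{lem}
\begin{proof}
Write $t=p(1-p)$. Since $\pi_p\ge2t\rho$ and $|u|\le t^k$, the measure $\Pi_p$ is non-negative. By \eqref{e:nu}, it has the same mass and one-site marginals as $\pi_p^{\otimes k}$.

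Let $f$ be increasing, and put $\mathcal I=((\delta_{\mathbf 1}-\delta_{\mathbf 0})\otimes\rho^{\otimes(k-1)})(f)$. We have
$$
\partial_p\pi_p=2(1-p)(\rho-\delta_{\mathbf 0})+2p(\delta_{\mathbf 1}-\rho).
$$
Each cell thus contributes a non-negative term to $\partial_p\pi_p^{\otimes k}(f)$, and the first cell contributes at least $(2t)^k\mathcal I$. Since $\nu$ has mass zero and $|\nu|\le\rho$, we also have $|\nu^{\otimes k}(f)|\le\mathcal I$. Finally, the bound $|\mathsf T_j'|\le j^2$ on $[-1,1]$ gives $|u'|\le t^k$. Hence $\partial_p\Pi_p(f)\ge0$.

For $z\in U$, it is clear that $|\pi_z^{\otimes k}(b^S)|\le C^{|S|}$. Let $S_1,\ldots,S_k$ be the traces of $S$ on the cells. By \eqref{e:nu}, $\nu^{\otimes k}(b^S)$ vanishes unless $|S_i|\ge2$ for all $i$. In that case,
$$
|u(z)\,\nu^{\otimes k}(b^S)|\le C^ke^{kw}q^{-k}\prod_i|S_i|^2\le C^{|S|},
$$
since $e^w\le q$.
\end{proof}

The factor $q^{-k}$ was just used to absorb the oscillations of $u$. It disappears from the corresponding term of the Neumann series.

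\begin{lem}[sum over paths in a frame]
\label{l:paths}
With $x_1,\ldots,x_{2k}$ ranging over a frame,
$$
\Theta:=\sum_{x_1,\ldots,x_{2k}}\nu^{\otimes k}(b_{x_1}\cdots b_{x_{2k}})\prod_{i=1}^{2k-1}\Gamma_{11}(x_i-x_{i+1})\ge c^k\ell^d .
$$
\end{lem}
\begin{proof}
By \eqref{e:nu}, a path contributes only if it has exactly two points in each cell and these are matched. Its $\nu^{\otimes k}$-weight is then $(4q)^{-k}$. Two consecutive points of such a path are either matched or in different cells, and in both cases \eqref{e:cone} applies to their difference. All the terms are therefore non-negative.

We keep only the paths for which $x_{2i-1}$ and $x_{2i}$ lie in the $i$-th cell. Each of the $k-1$ jumps between cells gives a factor at least $c\ell^{-d}$. Each cell gives a factor
$$
\frac1{4q}\sum_{x,y\text{ matched}}\Gamma_{11}(x-y)\ge\frac{\ell^d}{4q}\sum_{j=1}^q2^{jd}\cdot c\,2^{-jd}\ge c\,\ell^d,
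$$
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lower}}

\emph{Step 1: the field.} Choose $k_1<k_2<\cdots$, and give the index $n$ to the objects built from $k_n$. We take $k_1$ large, and the growth so fast that $w_n/w_{n-1}\to\infty$. Independently for each $n$ and each $x\in\Z^d$, the frame of generation $n$ translated by $x$ is declared a \emph{candidate} with probability $\eta_n=e^{-2k_n}L_n^{-d}$. A candidate of generation $n$ is \emph{kept} if its box meets the box of no other candidate of generation at least $n$.

Kept frames are disjoint, and their law does not depend on $p$. A given candidate is discarded with probability at most $2^d\sum_ne^{-2k_n}\le1/2$. So a given frame of generation $n$ is kept with a probability $\overline\eta_n\ge\eta_n/2$.

Given the kept frames, we sample $b\p$ independently on each of them according to its measure $\Pi_p$, and we use independent Bernoulli variables of parameter $p$ on all the other edges. This field is a factor of an i.i.d.\ field, so it is stationary and ergodic. Conditioning on the kept frames and using Lemma~\ref{l:frame}, we see that it has marginals $p$, is stochastically increasing, and satisfies (A).

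\smallskip

\emph{Step 2: mixing.} Let $r,j,S,S',f,g$ be as in (M$_\psi$). Call generation $n$ small if $L_n\le r/8$, and large otherwise. Let $b'$ be built from the same random variables as $b=b\p$, but ignoring the large generations. The restriction of $b'$ to $S$ depends only on the edge variables and small-generation variables located within distance $r/4$ of $S$. The restriction of $b$ to $S'$ depends only on those within distance $r/4$ of $S'$, and on the large generations. Thus $f(b')$ and $g(b)$ are independent.

The fields $b$ and $b'$ agree on $S$ unless the box of a large candidate comes within distance $r/8$ of $S$. For a large generation, \eqref{e:scales} gives $k_n\ge\psi(r)$. Hence, for $k_1$ large enough,
$$
|\Cov(f,g)|\le4\,\P[b\ne b'\text{ on }S]\le Cj\sum_{n:\,L_n>r/8}e^{-2k_n}\le j\,e^{-\psi(r)}.
$$

\emph{Step 3: the first terms of the series.} Here $W=\lambda\mathsf b$, where $\mathsf b$ is the diagonal matrix field with entries $b\p_e$. Lemma~\ref{l:series} reads
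$$
a(p)=1-\sum_{i\ge1}\lambda^i\,\Phi_i(p),\qquad\Phi_i(p)=\E[\e_1\cdot\mathsf b(\Gamma\mathsf b)^{i-1}\e_1],\qquad|\Phi_i|\le1 .
$$
Let $n\ge2$ and $D_n=k_n(w_{n-1}+4)$. We claim that
\begin{equation}
\label{e:Phi}
\Phi_i-\1_{i=2k_n}\,\overline\eta_n\Theta_n\,u_n\ \text{ is a polynomial of degree at most }D_n\qquad(i\le2k_n).
\end{equation}

To see this, let $|S|\le2k_n$, condition on the kept frames, and expand each $\Pi_p$ into its two terms. By \eqref{e:nu}, a frame of generation $n'$ can contribute a factor $u_{n'}$ only if it contains at least $2k_{n'}$ edges of $S$. So no factor with $n'>n$ occurs, and $u_n$ occurs only when $S$ has $2k_n$ edges, all in one frame of generation $n$. Since $\deg u_{n'}\le k_{n'}(w_{n'}+4)$, all the other terms have degree at most $|S|(w_{n-1}+4)/2\le D_n$. Up to a polynomial of degree at most $D_n$, the probability $m_p(S)$ is therefore $\overline\eta_nu_n(p)$ times the sum of $\nu_n^{\otimes k_n}(b^S)$ over the frames of generation $n$ that contain $S$.

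We sum this identity over paths starting at the origin, against the summable kernel $\Gamma_\mu$. By translation invariance, the sum over paths and over the frames containing them becomes a sum over all paths in a fixed frame. This gives \eqref{e:Phi} with $\Gamma_\mu$ in place of $\Gamma$. It remains to let $\mu$ tend to $0$, since polynomials of bounded degree are closed under pointwise limits. Note also that, by Lemma~\ref{l:paths},
\begin{equation}
\label{e:amplitude}
\overline\eta_n\Theta_n\ge\tfrac12\,e^{-2k_n}c^{k_n}(\ell_n/L_n)^d\ge e^{-Ck_n}.
\end{equation}

\emph{Step 4: detecting the oscillations.} It suffices to treat a fixed compact interval $I\subset(0,1)$ with rational endpoints; constants may now depend on $I$. For $n$ large, $\mathsf T_{k_nw_n}(2p-1)$ takes the values $\pm1$ alternately at $N_n+1$ points of $I$, where $N_n=\lfloor c\,k_nw_n\rfloor>D_n$.

Let $\mathcal L_n$ be the divided difference at these points, normalized so that the moduli of its coefficients sum to $1$. It annihilates the polynomials of degree less than $N_n$, so $|\mathcal L_n(f)|\le E_{N_n}(f,I)$ for every $f$. Its coefficients have alternating signs, so by \eqref{e:scales},
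$$
|\mathcal L_n(u_n)|\ge(2k_nw_n)^{-2}\min_{p\in I}\,(p(1-p))^{k_n+1}\ge e^{-Ck_n}.
$$
Combining this with \eqref{e:Phi} and \eqref{e:amplitude}, we obtain
$$
E_{N_n}(a,I)\ge\lambda^{2k_n}|g_n(\lambda)|,\qquad\text{where}\quad g_n(\lambda)=\sum_{i\ge2k_n}\mathcal L_n(\Phi_i)\,\lambda^{i-2k_n}
$$
is holomorphic in the unit disc, with $|g_n(\lambda)|\le(1-|\lambda|)^{-1}$ and $|g_n(0)|\ge e^{-Ck_n}$.

Fix $0<t<t'<1$. By Jensen's formula, $g_n$ has $O(k_n)$ zeros in the disc of radius $t'$. Divide $g_n$ by the corresponding Blaschke product for this disc. The quotient has no zero in the disc, is bounded by $(1-t')^{-1}$, and has modulus at least $e^{-Ck_n}$ at $0$. By Harnack's inequality, its modulus is at least $e^{-C_tk_n}$ for $|\lambda|\le t$. The logarithm of the modulus of each Blaschke factor is bounded in $L^1(0,t)$. Hence
$$
\int_0^t\log^+\frac1{|g_n(\lambda)|}\,\mathrm d\lambda\le C_t\,k_n .
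$$
By Fatou's lemma, $\liminf_nk_n^{-1}\log^+(1/|g_n(\lambda)|)$ is finite for almost every $\lambda\in(0,1)$. For such a $\lambda$, there is $C$ such that $E_{N_n}(a,I)\ge e^{-Ck_n}$ for infinitely many $n$. By \eqref{e:scales}, $k_n\le C\tau(N_n)$, which gives the announced lower bound.

Finally, if $a$ were analytic near some point, then $E_N(a,I)$ would decay exponentially for a small interval $I$. This is impossible, since $\tau(N)=o(N)$. \qed

\end{document}
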